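\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\DeclareMathSymbol{\Be}{\mathord}{mcy}{"42}
\newcommand{\A}{\mathbf A}
\newcommand{\Ga}{\mathbf G_{\mathrm a}}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\HH}{\mathrm H}
\newcommand{\Res}{\mathrm R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\XX}{\mathsf X}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
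\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title[Brauer-Manin obstructions with nonsmooth stabilizers]{Brauer-Manin obstructions for noncommutative groups and nonsmooth stabilizers over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\DJ onlagi\'c showed that the groups $\Be_S$ give the only obstruction to the Hasse principle and to weak and strong approximation for homogeneous spaces of commutative affine group schemes. Over a global function field, we prove the same for every extension of such a group by a simply connected one, under the usual isotropy condition. The stabilizers may be arbitrary commutative or trigonalizable group schemes, or smooth connected groups. For reductive groups in odd characteristic, we also treat the Hasse principle and weak approximation with arbitrary connected solvable stabilizers. With a larger group of Brauer classes, we obtain strong approximation results for all affine group schemes, provided that the stabilizers are smooth and connected. Examples show that no such theorem holds for all homogeneous spaces.
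\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and notation}

Let $k$ be a global function field of characteristic $p$, with set of places $\Omega$. Each subset $S\subseteq\Omega$ splits the adeles as $\A=\A_S\times\A^S$, the first factor being supported on $S$. All algebraic groups below are affine group schemes of finite type, possibly nonsmooth and disconnected. A \textit{homogeneous space} of $G$ is a $k$-scheme $X$ with a $G$-action which takes the form $G/H$ over $\overline k$. We call the $\overline k$-group scheme $H$ its \textit{stabilizer}.

Suppose that $X(\A)\neq\varnothing$. We work with two subgroups of $\Br(X)=\HH^2(X,\Gm)$:
\begin{align*}
\Be_S(X)&=\{\alpha \;:\; \alpha_{k_v}\text{ comes from }\Br(k_v)\text{ for all }v\notin S\},\\
\Br_S(X)&=\{\alpha \;:\; \alpha\text{ takes a single value on }X(k_v)\text{ for all }v\notin S\}\;\supseteq\;\Be_S(X).
\end{align*}
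The second is the largest group for which the Brauer-Manin pairing factors through $X(\A_S)$. We say that $B\subseteq\Br_S(X)$ \textit{gives the only obstruction with respect to $S$} if
$$\overline{X(k)}=\{x_S \;:\; x\in X(\A)\text{ is orthogonal to }B\}\quad\text{in }X(\A_S).$$
The inclusion $\subseteq$ always holds. The equality is a statement about the Hasse principle for $S=\varnothing$, about weak approximation for finite $S$, and about strong approximation for cofinite $S$.

Over number fields, theorems of this kind are due to Sansuc \cite{San81} for torsors, to Borovoi \cite{Brv96} for connected or commutative stabilizers, and to Borovoi and Demarche \cite{BD13} for strong approximation. Over function fields, Demarche and Harari \cite{DH22} treated reductive $G$ and $H$. Rosengarten (\cite{RosTN}, Theorem 1.9) treated quotients by smooth connected commutative or pseudo-reductive subgroups of groups which themselves satisfy strong approximation. Our starting point is the theorem of \DJ onlagi\'c \cite{Don24}: if $G$ is any commutative group, then $\Be_S(X)$ gives the only obstruction for every $S\neq\Omega$. There $X$ is a torsor of a quotient of $G$, so stabilizers play no role. In \cite{Don25}, he went on to settle the Hasse principle and weak approximation when $G$ is smooth and connected with split unipotent radical and $H$ is smooth and connected. The case $S=\Omega$ is of a different nature, since Harari and Voloch \cite{HV13} showed that the full Brauer group cuts out the rational points of every affine variety.

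Our main result (Theorem \ref{thmA}) is proven in Section 3, after some preparation in Section 2. Let $G$ have a normal subgroup $N$, simply connected in the sense of Definition \ref{defsc}, such that $G/N$ is an arbitrary commutative group. Let $H$ be an extension of an arbitrary trigonalizable group scheme by a smooth connected perfect group. Then \textit{$\Be_S(X)$ gives the only obstruction for every $S\neq\Omega$ outside which $N$ is isotropic}, and in particular for every finite $S$. Taking $N=1$ gives back the theorem of \cite{Don24} over $k$. The theorem of \cite{Don25} follows as well, now with strong approximation (Corollary \ref{corsplit}). So does the case of commutative and unipotent stabilizers, smooth or not. The outline of the proof is Borovoi's, and its arithmetic input comes from \cite{Don24}, \cite{Don25} and \cite{RosTN}.

Nonsmooth connected solvable groups need not be trigonalizable, and for them Borovoi's reduction breaks down. In Section 4 we repair it by showing that a sufficiently general twist makes the unwanted characters inseparable. Thus, \textit{if $p$ is odd, $G$ is connected reductive and $H$ is any connected solvable group scheme, then $\Be_S(X)$ gives the only obstruction for all finite $S$} (Theorem \ref{thmB}, which is slightly more general).

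Sections 5 and 6 remove the structural hypothesis on $G$. \textit{If $G$ is any algebraic group and $H$ is smooth and connected, then $\Br_S(X^\natural)$ gives the only obstruction for every nonempty $S\neq\Omega$ outside which $G$ is isotropic} (Theorem \ref{thmC}). Here $X^\natural\subseteq X$ is the closure of the separable points, which equals $X$ for smooth $G$. This covers all torsors of all affine algebraic groups.

One would like a single theorem with no condition on $G$ or $H$. Section 7 shows that there is none: the conclusion fails, even for $\Br_S$, with $G$ smooth, connected and unipotent of class $2$ and $H$ connected and commutative. We do not decide what happens for $G=\SL_n$ when $H$ is a general finite \'etale or nonsmooth perfect group, nor whether Theorem \ref{thmB} holds for $p=2$.

Cohomology is taken in the fppf topology. We use the following notation:
\begin{itemize}
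\item $k^s$ is the separable closure of $k$, and $t$ is a fixed element of $k\setminus k^p$
\item $\widehat C=\mathcal Hom(C,\Gm)$ for an algebraic group $C$, and $B^*=\mathrm{Hom}(B,\mathbf Q/\mathbf Z)$ for an Abelian group $B$
\item $\Sh^i_S$ is the kernel of restriction from $\HH^i(k,-)$ to all places outside $S$, and $\Sh^i=\Sh^i_\varnothing$
\item $\Res_{k'/k}$ is Weil restriction, and $\Br(k_v)$ is identified with $\mathbf Q/\mathbf Z$
\end{itemize}

\section{Comparison maps over a base}

We begin with a relative version of Definition 2.5 in \cite{Don24}.

\begin{defn}
Let $C$ be a commutative algebraic group and $\pi:Z\to Y$ a $C$-torsor. Let $\cE\subseteq\pi_*\Gm$ be the fppf sheaf on $Y$ of those units $f$ which satisfy $f(cz)=\chi(c)f(z)$ for some section $\chi$ of $\widehat C$. Trivializing $\pi$ locally shows that
\begin{equation}\label{eqE}
0\longrightarrow\Gm\longrightarrow\cE\longrightarrow\widehat C\longrightarrow0
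\end{equation}
is exact. A class $b\in\HH^2(Y,\cE)$ has \textit{type} $a\in\HH^2(k,\widehat C)$ if $a$ and $b$ have the same image in $\HH^2(Y,\widehat C)$. We evaluate $b$ at points of $Z$ through the map $\HH^2(Y,\cE)\to\Br(Z)$.
\end{defn}

The value $b(z)$ at $z\in Z(k_v)$ is induced by the sheaf map $f\mapsto f(z)$. Hence, for $b$ of type $a$,
\begin{equation}\label{eqtransl}
b(cz)=b(z)+a\smile c\qquad\text{for all }c\in C(k_v).
\end{equation}
We use the results of \cite{Don24} in the following form. Part (a) is what the proofs of Theorems 3.3 and 4.5 there establish. Part (b) is Proposition 4.2 there, together with the duality of \cite{RosTD}.

\begin{thm}[\DJ onlagi\'c]\label{thmD}
Let $S\neq\Omega$ and $Y=\Spec k$.
\begin{enumerate}[\quad a)]
\item If $z\in Z(\A)$ is orthogonal to all classes whose type lies in $\Sh^2_S(\widehat C)$, then $z_S\in\overline{Z(k)}$.
\item The sequence $C(\A_S)\to\Sh^2_S(\widehat C)^*\to\Sh^2(\widehat C)^*$ is exact, and $\Sh^2(\widehat C)^*\simeq\Sh^1(C)$.
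\end{enumerate}
\end{thm}

For general $Y$, let $B_S(Z/Y)$ be the group of pairs $(a,b)$ such that $a\in\Sh^2_S(\widehat C)$ and $b$ is a class of type $a$ which maps into $\Br_S(Z)$. The last condition is automatic for $Y=\Spec k$. Our homogeneous spaces will map to a torsor $Z$ only after an auxiliary covering, so we need to descend these classes.

\begin{lem}\label{lemdesc}
Let $S\neq\Omega$, and let $R=\Res_{k'/k}(\Gm^n)$ for a finite, possibly inseparable, extension $k'/k$. Suppose given an $R$-torsor $X'\to X$ and a morphism $g:X'\to Z$ which is equivariant for a homomorphism $R\to C$. If $x\in X(\A)$ is orthogonal to $\Br_S(X)$, then it has a lift $x'\in X'(\A)$ such that $g(x')$ is orthogonal to $B_S(Z/Y)$. When $Y=\Spec k$, orthogonality to $\Be_S(X)$ suffices.
\end{lem}
\begin{proof}
The map $\pi g$ descends to $f:X\to Y$. The \v Cech complex of $X'\to X$ is a complex of sheaves on $Y$, whose term of degree $i$ is the direct image of $\Gm$ from $R^i\times X'$, and it maps canonically to $\mathrm Rf_*\Gm$. It receives a map from the complex $\mathcal K=[\cE\to\widehat R]$, placed in degrees $0$ and $1$: pull units back by $g$, and view characters as units on $R\times X'$. We get a map $\HH^2(Y,\mathcal K)\to\Br(X)$ and an exact sequence
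$$\HH^1(Y,\widehat R)\longrightarrow\HH^2(Y,\mathcal K)\longrightarrow\HH^2(Y,\cE)\longrightarrow\HH^2(Y,\widehat R).$$

Let $(a,b)\in B_S(Z/Y)$ satisfy $a|_R=0$. Then $b$ lifts to $\tilde b\in\HH^2(Y,\mathcal K)$, whose image $\alpha\in\Br(X)$ pulls back to $g^*b$ on $X'$. As $X'(k_v)\to X(k_v)$ is onto, $\alpha$ lies in $\Br_S(X)$. If $Y=\Spec k$, it even lies in $\Be_S(X)$. Indeed, $\HH^1(k_v,\widehat R)$ embeds into $\Ext^1(R_{k_v},\Gm)$, which vanishes by Rosenlicht's unit lemma because $\Pic(R_{k_v})=0$. For $v\notin S$ the class $b_v$ comes from $\Br(k_v)$, and therefore so does $\tilde b_v$.

Since $\Pic(\A\otimes k')=0$, the point $x$ has some lift $x'$. By the above, pairing with $g(x')$ factors through the image of $B_S(Z/Y)$ in $\Sh^2_S(\widehat R)$. Extend this character to all of $\Sh^2_S(\widehat R)$. Because $\Sh^1(R)=0$, Theorem \ref{thmD}(b) represents it by some $r\in R(\A_S)$. By \eqref{eqtransl}, the lift $r^{-1}x'$ has the required property.
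\end{proof}

\section{Gerbes and obstruction to strong approximation}

We first fix the groups and the stabilizers to be considered.

\begin{defn}\label{defsc}
Call a group \textit{primitive} if it is a finite, possibly empty, product of groups $\Res_{k_i/k}(G_i)$, where $k_i/k$ is finite and $G_i$ is absolutely simple and simply connected, or basic exotic, or basic non-reduced in the sense of \cite{CGP15}. The last two kinds occur only for $p\leq3$. A group $N$ is \textit{simply connected} if it is an extension of a primitive group by a split unipotent group. It is \textit{isotropic outside $S$} if each factor $\Res_{k_i/k}(G_i)$ has a noncompact group of $k_v$-points for some $v\notin S$. This is automatic when $\Omega\setminus S$ is infinite.
\end{defn}

For such $N$, the sets $\HH^1(k,N)$ and $\HH^1(k_v,N)$ are trivial. If $N$ is isotropic outside $S\neq\Omega$, then $N(k)$ is dense in $N(\A_S)$. For semisimple $G_i$ these are theorems of Harder \cite{Har75}, Bruhat and Tits \cite{BT87}, and Margulis and Prasad \cite{Pra77}. The other two kinds reduce to that case by \cite{Con12}, \textsection2.3.

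\begin{defn}
An algebraic group $H$ over $\overline k$ is \textit{admissible} if it has a smooth connected perfect normal subgroup $P$ such that $H/P$ is trigonalizable, that is, an extension of a diagonalizable group scheme by a unipotent one. Commutative groups, unipotent groups and smooth connected groups are all admissible.
\end{defn}

A smooth surjection $X'\to Z$ with geometrically connected fibers is open on $\A_S$-points (\cite{ConAd}, Theorem 4.5 and its proof). This has an immediate consequence.

\begin{lem}\label{lemfib}
Suppose in addition that, for each fiber $F$ over a $k$-point, $F(k)$ is nonempty and dense in $F(\A_S)$. Then $\overline{X'(k)}\subseteq X'(\A_S)$ is the preimage of $\overline{Z(k)}\subseteq Z(\A_S)$.\qed
\end{lem}

Our fibers will be homogeneous spaces of $N$, and we study them through gerbes. Here a \textit{gerbe} is an fppf gerbe $\cG$ over $k$ which becomes the classifying stack of an algebraic group over a finite extension. The resulting $\overline k$-group is the \textit{group} of $\cG$. When commutative, it has a canonical $k$-form, the \textit{band}. A \textit{quotient} $\cG\to\cQ$ is a morphism which is faithfully flat on groups. Its fiber $\cG_\eta$ over $\eta\in\cQ(k)$ is a gerbe whose group is the kernel. Dividing all automorphism groups by a given term of their derived series, for instance, yields a quotient.

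Every gerbe has a presentation $\cG=[F/N]$ with $F$ a homogeneous space of a simply connected group; one can take $N=\SL_n$. We give the set of isomorphism classes $\cG(\A_S)=F(\A_S)/N(\A_S)$ the quotient topology. If $\cG\to\cQ=[F'/N']$ is a morphism, then $F\times_{\cQ}F'$ is an $N'$-torsor over $F$ and presents $\cG$ for the group $N\times N'$. If $\cG\to\cQ$ is a quotient, the projection of this space to $F'$ is a smooth surjection with geometrically connected fibers. It follows that the topology is independent of the presentation, that morphisms are continuous, and that quotients are open.

Say that $\cG$ is \textit{$S$-dense} if $\cG(k)$ is nonempty and dense in $\cG(\A_S)$. Two facts follow from the above:
\begin{enumerate}[\quad (G1)]
\item Let $\cG\to\cQ$ be a quotient. An open set $O\subseteq\cG(\A_S)$ meets $\cG(k)$ as soon as its image contains some $\eta\in\cQ(k)$ with $\cG_\eta$ being $S$-dense. So $\cG$ is $S$-dense if $\cQ$ and all the $\cG_\eta$ are.
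\item If $[F/N]$ is $S$-dense and $N$ is isotropic outside $S\neq\Omega$, then $F(k)$ is nonempty and dense in $F(\A_S)$. Indeed, every nonempty open set meets an orbit $N(\A_S)x$ with $x\in F(k)$, and hence meets $N(k)x$.
\end{enumerate}

The next proposition extends the fact that torsors of a semisimple group can be prescribed at all places but one (compare \cite{PR06}). It rests on two known results. By \cite{Don25}, Theorem 4.3.4, a gerbe over $k$ or $k_v$ whose group is smooth, connected and perfect has a rational point. By \cite{RosTN}, Theorem 1.6, the following sequence of pointed sets is exact for pseudo-reductive $P$:
\begin{equation}\label{eqros}
\HH^1(k,P)\longrightarrow\HH^1(\A,P)=\bigoplus\nolimits_v\HH^1(k_v,P)\longrightarrow\Ext^1(P,\Gm)^*.
\end{equation}
The last map sums the local connecting maps, and $\Ext^1(P,\Gm)$ is finite (ibid., \textsection1.2).

\begin{prop}\label{propdense}
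Let $S\neq\Omega$. If the group of $\cG$ is an extension of a unipotent group scheme by a smooth connected perfect group, then $\cG$ is $S$-dense.
\end{prop}
\begin{proof}
Applying (G1) along the derived series leaves two cases.

Suppose first that $\cG$ has a commutative unipotent band $U$. As $U$ is filtered by subgroups of $\Ga$, we have $\HH^2(k,U)=0$, so $\cG=BU$. Embed $U$ into a split unipotent group $V$. Then $\cG=[(V/U)/V]$, and $V/U$ is an affine space by a theorem of Rosenlicht (see \cite{Bri21}). Since $k$ is dense in $\A_S$, the gerbe is $S$-dense. By (G1), this settles all unipotent groups.

Suppose next that the group is smooth, connected and perfect. Then $\cG=BP$ for a $k$-group $P$. By (G1) and the unipotent case, we may divide by the $k$-unipotent radical and assume $P$ pseudo-reductive. Fix $v\notin S$. In view of \eqref{eqros}, it is enough to show that $\HH^1(k_v,P)\to\Ext^1(P,\Gm)^*$ is onto.

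Choose a central extension $E$ of $P$ by a split torus $T$ such that $\widehat T(k)\to\Ext^1(P,\Gm)$ is onto. Since $P$ is perfect, the derived group $\mathcal D(E)$ is perfect and $T_1=E/\mathcal D(E)$ is a quotient of $T$. The characters of $T_1$ form the kernel of the preceding map. As $\HH^2(k_v,T)=\widehat T(k)^*$, we find
$$\Ext^1(P,\Gm)^*=\ker\big(\HH^2(k_v,T)\to\HH^2(k_v,T_1)\big).$$
Take $c$ in this kernel and push the corresponding gerbe along $T\to E$. The quotient of the new gerbe by $\mathcal D(E)$ has a $k_v$-point by the choice of $c$. The fiber over that point has group $\mathcal D(E)$, so it has a $k_v$-point too. The image of the latter in $BP$ is a $P$-torsor with coboundary $\pm c$, for a universal sign.
\end{proof}

We now construct an analogue of Borovoi's auxiliary torsor \cite{Brv96}. Allowing inseparable Weil restrictions makes this possible for every stabilizer. Let $X$ be a homogeneous space of $G$, let $k'/k$ be finite, and let $L_1,\dots,L_n$ be $G$-equivariant line bundles on $X_{k'}$. The stabilizer $H$ acts on their fibers by characters $\chi_i$. The Weil restriction along $X_{k'}\to X$ of the associated $\Gm^n$-torsor is a $G$-equivariant torsor
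\begin{equation}\label{eqaux}
X'\longrightarrow X\qquad\text{under }R=\Res_{k'/k}(\Gm^n).
\end{equation}
Thus $X'$ is a homogeneous space of $G\times R$. Its stabilizer is the graph of a homomorphism $\theta:H\to R_{\overline k}$ through which every $\chi_i$ factors.

\begin{lem}\label{lemaux}
Let $N\subseteq G$ be a simply connected normal subgroup, isotropic outside $S\neq\Omega$, with $G/N$ solvable. Let $H$ be admissible. Then \eqref{eqaux} can be chosen so that Lemma \ref{lemfib} applies to $X'\to X'/N$.
\end{lem}
\begin{proof}
Take $k'$ so large that $X$ has a $k'$-point and all characters of its stabilizer are defined over $k'$. We can then choose the $L_i$ so that the $\chi_i$ generate the character group of $H$. The quotient $X'/N$ is a homogeneous space of $G/N\times R$; it is a scheme by descent of quasi-projective schemes along finite field extensions. Locally for the fppf topology, $X'\to X'/N$ is a projection with fiber $N/K$, where $K=N\cap\ker\theta$. So it is a smooth surjection with geometrically connected fibers. The perfect subgroup $P\subseteq H$ lies in $K$. The group $K/P$ is unipotent, as it is killed by all characters of the trigonalizable group $H/P$. We conclude by Proposition \ref{propdense} and (G2).
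\end{proof}

\begin{thm}\label{thmA}
Let $G$ be an algebraic group with a simply connected normal subgroup $N$ such that $G/N$ is commutative. Let $X$ be a homogeneous space of $G$ with admissible stabilizer. If $S\neq\Omega$ and $N$ is isotropic outside $S$, then $\Be_S(X)$ gives the only obstruction with respect to $S$.

In particular, the Brauer-Manin obstruction is always the only one to the Hasse principle and to weak approximation on $X$.
\end{thm}
\begin{proof}
Choose $X'$ by Lemma \ref{lemaux}. The homogeneous space $Z=X'/N$ of the commutative group $G/N\times R$ is a torsor of a quotient $C$ of that group (\cite{Don24}, Remark 3.1). Let $x\in X(\A)$ be orthogonal to $\Be_S(X)$. By Lemma \ref{lemdesc} and Theorem \ref{thmD}(a), it has a lift $x'$ whose image in $Z(\A_S)$ lies in $\overline{Z(k)}$. Lemma \ref{lemfib} gives $x'_S\in\overline{X'(k)}$, and so $x_S\in\overline{X(k)}$.
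\end{proof}

\section{Connected solvable stabilizers}

For $p$ odd there is a noncommutative central extension of $\alpha_p^2$ by $\mu_p$. It is connected and has no characters, yet it is not unipotent. To handle such groups, we keep track only of the characters defined over $k^s$. In this section $S$ is finite.

Let $\cG$ be a gerbe with group $H$, and write $\XX(H)$ for the character group of $H$. If $H^{\mathrm{ab}}$ is the band of the largest commutative quotient of $\cG$, we set $\XX_s(\cG)=\widehat{H^{\mathrm{ab}}}(k^s)\subseteq\XX(H)$. This is the character group of the largest quotient $\cG^{\mathrm m}$ of $\cG$ whose band is of multiplicative type. Some $p$-power of any character lies in $\XX_s(\cG)$. Consequently, a character defined over some separable extension of $k$ already lies in $\XX_s(\cG)$. We will also use the following fact:
\begin{itemize}
\item[$(*)$] Let $E$ be a connected central extension of a group $M$ of multiplicative type by a group $M'$ which is \'etale or of multiplicative type. Then $E$ is of multiplicative type.
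\end{itemize}
Indeed, the commutator pairing $M\times M\to M'$ is trivial because $M$ is connected, and the unipotent factor of $E_{\overline k}$ is then a connected subgroup of $M'$. Fact $(*)$ shows that, for connected $H$, the fibers of $\cG\to\cG^{\mathrm m}$ have connected groups.

Now let $\cG\to\cQ$ be a quotient with kernel $K$, where $\cQ$ has a $k$-point and a connected commutative band $Q$. For $\eta\in\cQ(k)$, the group $Q=\Aut(\eta)$ acts on the band $K_\eta^{\mathrm{ab}}$ attached to $\cG_\eta$. Replacing $\eta$ by $\eta+c$, where $c\in\HH^1(k,Q)$, twists this band by $c$. As $Q(\overline k)$ acts trivially on $\XX(K)$, each $\XX_s(\cG_\eta)$ is canonically a subgroup of $\XX(K)$. Its subgroup $\XX_0$ of characters fixed by the group \textit{scheme} $Q$ is unaffected by twisting, so it does not depend on $\eta$.

\begin{lem}\label{lemtwist}
The group $\XX_0$ has finite index in $\XX(K)$. If $\chi\in\XX_s(\cG_\eta)\setminus\XX_0$, then $Q_{k^s}$ has a nontrivial infinitesimal quotient $Q'$ such that every $c$ with $\chi\in\XX_s(\cG_{\eta+c})$ vanishes in $\HH^1(k^s,Q')$.
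\end{lem}
\begin{proof}
For any $\chi\in\XX(K)$, the function $(q,x)\mapsto\chi(qx)/\chi(x)$ on $Q\times K^{\mathrm{ab}}_\eta$ equals $1$ at all $\overline k$-points. Hence a $p$-power of $\chi$ lies in $\XX_0$, which proves the first claim. For the second, let $Q'$ be the quotient of $Q_{k^s}$ by the stabilizer of $\chi$. The orbit of $\chi$ is a subsheaf of $\widehat{K^{\mathrm{ab}}_\eta}$. Its twist by $c$ is the $Q'$-torsor induced by $c$, and is a subsheaf of $\widehat{K^{\mathrm{ab}}_{\eta+c}}$ which contains $\chi$ over $\overline k$. If $\chi$ is a $k^s$-point of the latter sheaf, it is thus a $k^s$-point of this torsor.
\end{proof}

\begin{lem}\label{lemmove}
Let $\cG$ have connected group, and let $\zeta\in\cG^{\mathrm m}(k)$. Write the band $M$ of $\cG^{\mathrm m}$ as the kernel of a surjection of tori $T_0\to T_1$, with connecting map $\delta$. Then there are points $u\in T_1(k)$, arbitrarily close to $1$ in $T_1(\A_S)$, such that $\XX_s(\cG_{\zeta+\delta u})=0$.
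\end{lem}
\begin{proof}
Take $\cQ=\cG^{\mathrm m}$ above. Then $\XX_0=0$, by $(*)$ and the maximality of $\cG^{\mathrm m}$, so $\XX(K)$ is finite. Let $\Lambda$ be the preimage in $T_1(k)$ of an open subgroup of $T_1(\A_S)$. By B.~H.~Neumann's lemma, no group is a finite union of cosets of subgroups of infinite index. So by Lemma \ref{lemtwist} it suffices to show that $\Lambda$ has infinite image in $\HH^1(k^s,\mu_p)$ for each surjection $M_{k^s}\to\mu_p$.

The map in question sends $u$ to $\psi(u)$ modulo $p$-th powers, for a character $\psi$ of $T_1$ which is not divisible by $p$. Let $L/k$ be a finite Galois extension splitting $T_1$, and choose a cocharacter $\lambda$ with $\langle\psi,\lambda\rangle$ prime to $p$. Let $w$ be a place of $L$ above a totally split place $v\notin S$. Choose $y\in L$ close to $1$ above $S$, with $w(y)=1$, and a unit at the other places above $v$. Then $u=\mathrm N_{L/k}\lambda(y)$ lies in $\Lambda$ and $w(\psi(u))$ is prime to $p$. There are infinitely many such $w$. Hence $\psi(\Lambda)$ has infinite image in $L^\times/L^{\times p}$, and this group embeds into $\HH^1(k^s,\mu_p)$.
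\end{proof}

Note that $\zeta+\delta u$ tends to $\zeta$ as $u$ tends to $1$. Indeed, the morphism $T_1\to\cG^{\mathrm m}=[F/\SL_n]$ lifts to $F$ locally for the Zariski topology.

\begin{prop}\label{propsolv}
Let $p$ be odd. A gerbe $\cG$ with connected solvable group $H$ and $\XX_s(\cG)=0$ is $S$-dense for all finite $S$.
\end{prop}
\begin{proof}
First let $\cG$ have a commutative band $E$. Then $\widehat E(k_v)=0$, so $\HH^2(k_v,E)=0$ by local duality (\cite{RosTD}, \textsection1.2). Writing $\cG=[F/\SL_n]$, we get $F(\A)\neq\varnothing$. All units on $F_{k^s}$ are constant. Every line bundle on it is $\SL_n$-linearizable, so $\Pic(F_{k^s})=0$ because $\XX_s(\cG)=0$. The classes in $\Be_S(F)$ die over $k^s$ (\cite{Don24}, Remark 2.4), so they are constant. Theorem \ref{thmA} shows that $\cG$ is $S$-dense.

In general we use Noetherian induction on the closed subgroups of $H$. We may assume $H\neq1$. Then $H^{\mathrm{ab}}$ is not of multiplicative type, so its quotient by its multiplicative part is a nontrivial connected unipotent group. Dividing further by an infinitesimal subgroup, we find a quotient $\cG\to\cQ$ with connected kernel $K\neq H$, whose band $Q$ is either $\alpha_p$ or smooth and unipotent. It has a $k$-point by Proposition \ref{propdense}. Define $\XX_0$ as above, and let $\cG_0$ be the quotient of $\cG$ by $K_0=\bigcap_{\chi\in\XX_0}\ker\chi\subseteq K$.

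The group of $\cG_0$ is a central extension of $Q$ by the diagonalizable group $K/K_0$. It is commutative, because every alternating pairing $Q\times Q\to\Gm$ is trivial. This is clear for smooth $Q$. For $Q=\alpha_p$, the pairings are the truncated exponentials $\exp(cxy)$, and these are alternating only for $c=0$ since $p$ is odd. By the first case, $\cG_0$ is $S'$-dense for all finite $S'$.

Let $O\subseteq\cG(\A_S)$ be open and nonempty; for $S=\varnothing$ it is a point. We must show that $O$ meets $\cG(k)$. We claim that the image of $O$ contains some $\zeta\in\cG_0(k)$ whose image $\eta\in\cQ(k)$ satisfies $\XX_s(\cG_\eta)=\XX_0$. If $Q$ is smooth, Lemma \ref{lemtwist} gives this equality for all $\eta$. If $Q=\alpha_p$, it gives the equality for all but finitely many $\eta$, because $\HH^1(k,\alpha_p)=k/k^p$ embeds into $\HH^1(k^s,\alpha_p)$. On the other hand, infinitely many $\eta$ are available: for $v\notin S$ they are dense in a nonempty open subset of $k_v/k_v^p$, as $\cG_0$ is $(S\cup\{v\})$-dense. This proves the claim.

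For this $\eta$ we have $(\cG_\eta)^{\mathrm m}=(\cG_0)_\eta$. The point $\zeta$ of this gerbe lies in the image of the preimage $O_\eta\subseteq\cG_\eta(\A_S)$ of $O$. Apply Lemma \ref{lemmove} to $\cG_\eta$. It moves $\zeta$, within the image of $O_\eta$, to a point whose fiber has $\XX_s=0$. That fiber has the connected group $K_0\neq H$, so it is $S$-dense by induction. By (G1), the set $O_\eta$ contains a rational point, and hence so does $O$.
\end{proof}

\begin{thm}\label{thmB}
Let $p$ be odd, and let $X$ be a homogeneous space of a connected reductive group $G$. Suppose that its stabilizer $H$ is connected and that the derived series of $H$ ends in a smooth group; for example, $H$ may be any connected solvable group scheme. Then $\Be_S(X)$ gives the only obstruction with respect to every finite $S$.
\end{thm}
\begin{proof}
After replacing $G$ by a central extension with torus kernel, we may assume that $N=\mathcal D(G)$ is simply connected. The hypothesis on $H$ is preserved. Put $\cG=[X/G]$, and let $M$ be the band of $\cG^{\mathrm m}$. As $\Br(k^s)=0$, generators of $\XX_s(\cG)$ come from equivariant line bundles on $X_{k'}$ for a finite \textit{separable} extension $k'/k$. Form \eqref{eqaux} with these bundles. Then $T_0=G/N\times R$ is a torus, and $H\to T_0$ factors through an embedding of $M$. Hence $Z=X'/N$ is a torsor of $T_1=T_0/M$, and $[Z/T_0]=\cG^{\mathrm m}$. If $z\in Z(k)$ has image $\zeta\in\cG^{\mathrm m}(k)$, then $[X'_z/N]=\cG_\zeta$.

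Let $x\in X(\A)$ be orthogonal to $\Be_S(X)$, lift it to $x'$ by Lemma \ref{lemdesc}, and let $O$ be an open neighborhood of $x'_S$. By Theorem \ref{thmD}(a), the open image of $O$ contains some $z\in Z(k)$. Translating $z$ as in Lemma \ref{lemmove}, we arrange that $\XX_s(\cG_\zeta)=0$. The group of $\cG_\zeta$ is connected, and its derived series ends in the same smooth connected perfect group as that of $H$. By Propositions \ref{propsolv} and \ref{propdense} and (G1), the gerbe $\cG_\zeta$ is $S$-dense. By (G2), the set $O$ meets $X'_z(k)$.
\end{proof}

\section{Homogeneous spaces of nilpotent groups}

To go beyond a commutative quotient $G/N$, we must deal with noncommutative wound unipotent groups. We show that they contribute a base whose adelic points are compact. The first lemma is an arithmetic variant of Rosengarten's rigidity theorem \cite{RosRU}.

\begin{lem}\label{lemrigid}
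Let $H$, $W$ and $C$ be smooth connected $k$-groups. Suppose that $W(k)$ is Zariski dense, and that $C$ is commutative and contains no $\Ga$. Then every morphism of schemes $\varphi:H\times W\to C$ which is trivial on $H\times1$ and on $1\times W$ is trivial. The same holds over finite separable extensions of $k$.
\end{lem}
\begin{proof}
For a torus this is Rosenlicht's unit lemma. The quotient of $C$ by its maximal torus is wound, since extensions of $\Ga$ by tori split (\cite{SGA3}, XVII, 6.1.1), and it stays wound over separable extensions. By d\'evissage and Tits' structure theory (\cite{CGP15}, B.1 and B.3), we may assume that $C\subseteq\Ga^n$ is the kernel of a $p$-polynomial $\Phi$ whose principal part $\Phi_0=\sum c_ix_i^{q_i}$ has no nontrivial zero over $k$.

It is enough to show that $\varphi(h,-)=0$ for each $h\in H(k^s)$, and after extending $k$ we may take $h\in H(k)$. We claim that $\varphi(h,W(k))\subseteq\cO_v^n$ for almost all $v$. Each $C(k_v)$ is compact (\cite{Oes84}, VI.2.1), so the claim makes $\varphi(h,W(k))$ finite. Then $\varphi(h,-)$ is constant by density, as desired.

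Let $q=\max q_i$. The elements $c_it^{jq_i}$ with $0\leq j<q/q_i$ are linearly independent over $k^q$. So they are part of a basis of $\cO_v$ over $\cO_v^q$ for almost all $v$. Consequently, for almost all $v$,
\begin{equation}\label{eqpolar}
\Phi_0:(k_v/\cO_v)^n\longrightarrow k_v/\cO_v\quad\text{is well defined and injective.}
\end{equation}
Discarding finitely many more places, we assume that $\Phi$ has coefficients in $\cO_v=\mathbf F_v[[\varpi]]$. We also assume that $1$ and $h$ are sections of a smooth $\cO_v$-model $\mathcal H$ of $H$ with geometrically integral special fiber. Let $\kappa$ be the perfect closure of the function field of that fiber, and lift its generic point to $\xi\in\mathcal H(\kappa[[\varpi]])$.

Fix $w\in W(k)$ and put $f=\varphi(-,w)$. Let $g=(\sum_{j=1}^mg_{ij}\varpi^{-j})_i$ be the polar part of $f(\xi)$, so that $\Phi(g)$ is integral. The polar coefficients of $\Phi_0(g)$ are obtained from the $g_{ij}^{q_i}$ by a matrix over $\mathbf F_v$, which is injective by \eqref{eqpolar}. Therefore each $g_{ij}^{q_i}$ is an $\mathbf F_v$-linear combination of powers $g_{i'j'}^r$ with $r<q_{i'}$. Giving $g_{ij}$ the weight $1/q_i$, we see that the $g_{ij}$ generate a finite $\mathbf F_v$-algebra, so they lie in $\mathbf F_v$. Thus $g\in k_v^n$, and $f-g$ is regular on the normal scheme $\mathcal H$. Evaluating at $1$ gives $g=0$. Evaluating at $h$ then proves the claim.
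\end{proof}

\begin{prop}\label{propstruct}
Let $X$ be a homogeneous space of a smooth connected nilpotent group $\Gamma$, with smooth connected stabilizer. There are maps of homogeneous spaces $X\to Z\to Y$ such that:
\begin{enumerate}[\quad a)]
\item $X\to Z$ is a composition of $\Ga$-torsors.
\item $Z\to Y$ is a torsor of a smooth connected commutative group $C$, through which every smooth connected central subgroup of $\Gamma$ acts on $Z$.
\item $Y_{\overline k}$ is an affine space and $Y(\A)$ is compact.
\end{enumerate}
\end{prop}
\begin{proof}
The algebraic group $\Aut_\Gamma(X)$ is a form of $N_\Gamma(H)/H$ and acts freely on $X$. Dividing $X$ by a smooth connected subgroup of it keeps the stabilizer smooth and connected. We divide by copies of $\Ga$ as long as possible, and reach $Z$ such that $\Aut_\Gamma(Z)$ contains no $\Ga$. Let $C$ be a maximal smooth connected commutative subgroup of $\Aut_\Gamma(Z)$ and put $Y=Z/C$. Maximality gives (b). In particular the maximal torus of $\Gamma$ acts trivially on $Y$. So $Y$ is homogeneous under a smooth connected unipotent group, and $Y_{\overline k}$ is an affine space.

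We prove compactness by induction on $\dim Y$, using only that $C$ is maximal and contains no $\Ga$. Let $\dim Y>0$, and let $C_1$ be a maximal smooth connected commutative subgroup of $\Aut_\Gamma(Y)$. It is unipotent, and it is nontrivial since $\Gamma$ is nilpotent.

Suppose that $C_1(k)$ is infinite, and let $W\neq1$ be the identity component of its Zariski closure. Let $\Gamma'=\Gamma\times C$ act on $Z$. Over a finite separable extension, choose a point of $Z$, with stabilizer $H'\subseteq\Gamma'$. This group is smooth and connected, and the image of the point in $Y$ has stabilizer $H'C\simeq H'\times C$. Write $W=M/H'C$, where $M\subseteq\Gamma'$ normalizes $H'C$. Sending $(h,m)$ to the $C$-component of $m^{-1}hm$ defines a morphism $H'\times W\to C$, which is trivial by Lemma \ref{lemrigid}. So $M$ normalizes $H'$. This means that the preimage $E$ of $W$ in $\Aut_{\Gamma'}(Z)\subseteq\Aut_\Gamma(Z)$ is a central extension of $W$ by $C$. Its commutator pairing $W\times W\to C$ is trivial, again by Lemma \ref{lemrigid}. This contradicts the maximality of $C$.

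Hence $C_1(k)$ is finite. Then $C_1$ contains no $\Ga$, so $(Y/C_1)(\A)$ is compact by induction. The group $C_1(\A)$ is compact because $C_1(\A)/C_1(k)$ is (\cite{Oes84}, IV.1.3). The map $Y(\A)\to(Y/C_1)(\A)$ is open, and its nonempty fibers are the $C_1(\A)$-orbits. Its image is closed, by Lang's theorem and because the class of a fiber in $\HH^1(k_v,C_1)$ is locally constant. So $Y(\A)$ is compact.
\end{proof}

The Artin-Schreier classes in the next proof are those used by Harari and Voloch \cite{HV13}. Compactness lets us prescribe their values outside $S$.

\begin{prop}\label{proprel}
Let $\pi:Z\to Y$ be as in Proposition \ref{propstruct} and let $\varnothing\neq S\neq\Omega$. If $z\in Z(\A)$ is orthogonal to $B_S(Z/Y)$, then $z_S\in\overline{Z(k)}$.
\end{prop}
\begin{proof}
Each $Y(k_v)$ is compact, and for almost all $v$ it consists of integral points. Also $\HH^3(Y,\mu_\ell)=0$ for every prime $\ell$. For $\ell\neq p$ this holds because $Y$ has the same prime-to-$p$ cohomology as $k$. For $\ell=p$ the group is $\HH^2_{\text{\'et}}(Y,\Gm/p)$, which vanishes because $Y$ is affine and $\Gm/p$ has the Cartier resolution $\Omega^1_{\mathrm{closed}}\to\Omega^1$. Thus $\Br(Y)$ is divisible and $\HH^3(Y,\Gm)$ is torsion-free. The proof has three steps.

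\smallskip
\textit{Step 1:} Let $\varphi_v:Y(k_v)\to\mathbf Q_p/\mathbf Z_p$, for $v\notin S$, be locally constant functions, almost all zero. We show that they are the evaluation maps of one class in $\Br(Y)$. By divisibility and induction on the exponent, we may assume that $p\varphi_v=0$ for all $v$.

For $f\in\cO(Y)$, the Artin-Schreier symbol $[f,t)\in\Br(Y)$ has evaluation maps $\psi_v\circ f$, where $\psi_v(c)=[c,t)$. The $\psi_v$ are the components of a nontrivial character $\psi$ of $\A/k$. Polynomials are uniformly dense among continuous $k_v$-valued functions on a compact subset of $k_v^n$ \cite{Kap50}. So each $\varphi_v$ equals $\psi_v\circ f_v$ for some $f_v\in V\otimes k_v$, where $V\subseteq\cO(Y)$ is a fixed subspace of finite dimension. By compactness, the families $(f_v)$ with this property form a nonempty open subset of $V\otimes\A^S$. As $S\neq\varnothing$, this subset meets $V$.

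\smallskip
\textit{Step 2:} We show that $z_S$ lies over a point $y\in Y(k)$ with $Z_y(\A)\neq\varnothing$. Put $y_v=\pi(z_v)$ and fix $f\in\cO(Y)$. Let $\Lambda\subseteq\A^S$ be the open subgroup of those $c$ for which $\psi_v(c_vf)$ vanishes on $Y(k_v)$ for all $v\notin S$. Consider the character $c\mapsto\sum_{v\in S}\psi_v(c_vf(y_v))$ of $\A_S\times\Lambda$. It kills each $c\in k$ in this group, since $[cf,t)$ then gives an element of $B_S(Z/Y)$. So it extends to a character of $\A/k$, which has the form $c\mapsto\psi(\lambda c)$ with $\lambda\in k$. Hence $f(y_v)=\lambda$ for all $v\in S$. As $f$ was arbitrary, $(y_v)_{v\in S}$ is a rational point $y$.

The set $\pi(Z(k_v))$ is open and closed. Suppose that it misses $y$ for some $v\notin S$. Step 1 gives a class $\alpha$ which is $0$ on this set, is $1/p$ on its complement, and vanishes at all other places outside $S$. It gives an element of $B_S(Z/Y)$. By reciprocity at $y$, it pairs with $z$ to $-1/p$, a contradiction. So the geometrically integral variety $Z_y$ has points everywhere locally. Changing $z$ outside $S$, we may assume that $z\in Z_y(\A)$.

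\smallskip
\textit{Step 3:} Let $a\in\Sh^2_S(\widehat C)$. This group is torsion (see \cite{Don24}, \textsection4), so \eqref{eqE} provides a class $b\in\HH^2(Y,\cE)$ of type $a$. For $v\notin S$, the class $b_{k_v}$ comes from some $\gamma_v\in\Br(Y_{k_v})$, whose prime-to-$p$ part is constant. Let $\varphi_v$ be the evaluation map of its $p$-primary part. For almost all $v$ we have $\varphi_v=0$, because $b$ vanishes on the integral points of $Z$, which cover $Y(k_v)$ by Lang's theorem. After subtracting from $b$ the class given by Step 1, we have $(a,b)\in B_S(Z/Y)$.

Every class of type $a$ for the torsor $Z_y$ differs from the restriction of $b$ by an element of $\Br(k)$. So $z$ is orthogonal to all such classes, and Theorem \ref{thmD}(a) gives $z_S\in\overline{Z_y(k)}$.
\end{proof}

\section{Arbitrary affine groups}

It remains to find a simply connected subgroup in a cover of a given group. For this we need a splitting statement, related to Proposition 5.1.3 in \cite{CGP15}, which uses that $[k:k^p]=p$.

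\begin{lem}\label{lemsplit}
A central extension $E$ of a primitive group $D$ by a commutative unipotent algebraic group $U$ has a unique splitting.
\end{lem}
\begin{proof}
Uniqueness holds as $D$ is perfect, so we may work over $k^s$. We may also push out to a smooth commutative unipotent group containing $U$: a splitting of the pushout lands in $E$, again by perfectness. Then $E(k^s)$ is a central extension of $D(k^s)$ by a group of $p$-power exponent.

\smallskip
\textit{Step 1:} This extension of abstract groups splits. By \cite{Con12}, \textsection2.3, the group $D(k^s)$ is a product of groups of points of split simply connected simple groups over finite extensions $K/k^s$. These factors are perfect, so we may treat them one at a time. By \cite{Mat69}, \textsection5, we must show that the Steinberg cocycle $c(u,w)$ on $K^\times$ is trivial. We recall from there that $c(u,w^2)$ factors through $\mathrm K_2(K)$, and that
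$$c(u,w^2z)=c(u,w^2)\,c(u,z),\qquad c(u,w)=c(w^{-1},u),\qquad c(u,-u)=c(u,1-u)=1.$$
The group $\mathrm K_2(K)$ is $p$-divisible, since $\{u,w\}=p\cdot\mathrm N_{K^{1/p}/K}\{u^{1/p},w^{1/p}\}$. So $c(u,w^2)=1$, and $c$ depends only on square classes. For odd $p$ we are done, as every element of $K$ is a square. For $p=2$ we have $[K:K^2]=2$, so any pair of nontrivial square classes is represented by some $(u,-u)$ or $(u,1-u)$. We thus obtain a splitting $\sigma:D(k^s)\to E(k^s)$.

\smallskip
\textit{Step 2:} The span $\mathfrak n$ of all $(\Ad g-1)\Lie D$, for $g\in D(k^s)$, equals $\Lie D$. Weil restriction does not affect this claim, so let $D$ be one of the groups $G_i$, over a finite extension $K/k^s$. The space $\mathfrak n$ is stable under a maximal torus and contains all root spaces. We must show that it contains the Lie algebra of the Cartan subgroup.

In $\Res_{K'/K}(\SL_2)$, with the usual notation, the weight zero part of $\Ad(x_a(c))X_{-a}$ is $cH_a$ for all $c\in K'$. This settles the semisimple and basic exotic cases. There the Cartan subgroup is the direct product of the diagonal subgroups of groups $\Res_{K_a/K}(\SL_2)$ attached to the simple roots (\cite{CGP15}, Chapter 7). In the non-reduced case, put $K'=K^{1/2}$. There is a homomorphism $f:D\to\Res_{K'/K}(\mathrm{Sp}_{2n})$ which is bijective on $K$-points, is a closed immersion on the Cartan subgroup, and identifies a Levi subgroup with $\mathrm{Sp}_{2n}$ (\cite{CGP15}, Theorem 3.4.6 and \textsection9.9). By the same formula, $\mathrm df$ maps the weight zero part of $\mathfrak n$ onto $\sum_aK'H_a$, which proves the claim.

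\smallskip
\textit{Step 3:} The splitting $\sigma$ is algebraic. Let $m:D^{2r}\to D$ be the product of $r$ commutators. As the extension is central, $m$ lifts to a morphism $\tilde m:D^{2r}\to E$, and $\tilde m=\sigma\circ m$ on $k^s$-points. For large $r$, Step 2 shows that $m$ is smooth at some point $(g_1,1,\dots,g_r,1)$. Let $O$ be the smooth locus of $m$. The $k^s$-points of $O\times_DO$ are dense, so $\tilde m$ descends to a morphism on the open set $m(O)$. It agrees with $\sigma$ on $k^s$-points. By translation, $\sigma$ is a morphism.
\end{proof}

\begin{lem}\label{lemcover}
Let $G$ be smooth and connected. There is a surjection $G'\to G$ with smooth connected kernel such that $G'$ has a simply connected normal subgroup $N$ with nilpotent quotient. If the $k$-unipotent radical $U$ of $G$ is split, this quotient is commutative.
\end{lem}
\begin{proof}
We may divide by the split part of $U$ and pull back at the end. So let $U$ be wound (\cite{CGP15}, B.3.4). Then all tori centralize $U$ (ibid., B.4.4). Hence a Cartan subgroup $C$ of $G$, which is nilpotent, contains $U$. The group $C/U$ is a Cartan subgroup of the pseudo-reductive group $G/U$, so it is commutative. The classification (ibid., Theorem 10.2.1; see also \cite{Con12}, \textsection2.3) provides a primitive group $D$ with an action of $C/U$ and a surjection $D\rtimes C/U\to G/U$, such that the preimage of $C/U$ in $D$ is a Cartan subgroup $C_D$.

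The subgroup $G_{\mathrm t}$ generated by tori is normal with unipotent quotient (\cite{CGP15}, A.2.11), and it centralizes $U$. So $G_{\mathrm t}\times_{G/U}D$ is a central extension of $D$ by $G_{\mathrm t}\cap U$. By Lemma \ref{lemsplit}, the map $D\to G/U$ lifts uniquely to $G_{\mathrm t}$. Uniqueness makes the lift $C$-equivariant. We obtain a surjection $G'=D\rtimes C\to G$ with kernel isomorphic to $C_D$, and we take $N=D$.
\end{proof}

For a $k$-scheme $X$ of finite type, the closure of $X(k^s)$ descends to a closed subscheme $X^\natural$. It has the same points as $X$ over all separable extensions of $k$ (\cite{CGP15}, C.4.1), and hence also over $\A$. For a group, $G^\natural$ is the largest smooth subgroup. We say that $G$ is \textit{isotropic outside $S$} if the group $N$ just constructed from $(G^\natural)^0$ is. Since passing to $G'$ keeps stabilizers smooth and connected, Theorem \ref{thmA} gives the following extension of \cite{Don25}, Theorem 5.3.1.

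\begin{cor}\label{corsplit}
Let $G$ be smooth and connected with split $k$-unipotent radical, and isotropic outside $S\neq\Omega$. If $X$ is a homogeneous space of $G$ with smooth connected stabilizer, then $\Be_S(X)$ gives the only obstruction with respect to $S$.\qed
\end{cor}

\begin{thm}\label{thmC}
Let $G$ be any affine algebraic group and $X$ a homogeneous space of $G$ with smooth connected stabilizer, for instance a torsor. If $\varnothing\neq S\neq\Omega$ and $G$ is isotropic outside $S$, then $\Br_S(X^\natural)$ gives the only obstruction with respect to $S$.

In particular, for any single place $v$, the group $\Br_{\{v\}}(X^\natural)$ gives the only obstruction to the Hasse principle.
\end{thm}
\begin{proof}
Let $x\in X(\A)$ be orthogonal to $\Br_S(X^\natural)$. The stabilizer is smooth, so $G(k^s)$ acts transitively on the nonempty set $X(k^s)$. Thus $X^\natural$ is a homogeneous space of $G^\natural$ with the same stabilizer, and we may assume $G$ smooth.

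Next we pass to a component. Fix $v_0\in S$, let $X_0$ be the connected component of $X$ containing $x_{v_0}$, and let $L$ be its field of constants. Each point of $X_0(k_v)$ lies over a place of $L$ of local degree one. Let $w_0$ be the place under $x_{v_0}$. For a place $w\neq w_0$ of $L$, take the class in $\Br(L)$ with invariant $1/2$ at $w_0$ and $w$ and $0$ elsewhere, and extend it by zero from $X_0$ to $\alpha_w\in\Br(X)$. If no local point lay over $w$, then $\alpha_w$ would belong to $\Br_S(X)$ and pair with $x$ to $1/2$. Hence $L=k$ and $X_0(\A)\neq\varnothing$. The classes $\alpha_w$ with $w\in S$ then show that $x_S\in X_0(\A_S)$, so we may assume $x\in X_0(\A)$. As $S\neq\varnothing$, any class in $\Br_S(X_0)$ can be shifted by a constant so that its values outside $S$ vanish, and then extended by zero. So $x$ is orthogonal to $\Br_S(X_0)$, and we may assume $G$ connected.

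By Lemma \ref{lemcover}, we may assume that $G/N$ is nilpotent. Choose $X'$ by Lemma \ref{lemaux}. Then $X'/N$ is a homogeneous space of $\Gamma=G/N\times R$ with smooth connected stabilizer. Proposition \ref{propstruct} gives maps
$$X'\longrightarrow X'/N\longrightarrow Z\longrightarrow Y,$$
where $R$ acts on $Z$ through $C$. By Lemma \ref{lemdesc} and Proposition \ref{proprel}, the point $x$ has a lift $x'$ whose image in $Z(\A_S)$ lies in $\overline{Z(k)}$. Lemma \ref{lemfib} applies to $\Ga$-torsors and to $X'\to X'/N$. Hence $x'_S\in\overline{X'(k)}$ and $x_S\in\overline{X(k)}$.
\end{proof}

\section{Counterexamples with nonsmooth stabilizers}

Theorems \ref{thmA} and \ref{thmC} each keep one restriction which the other removes:
\begin{itemize}
\item the first allows nonsmooth stabilizers, but requires $G/N$ to be commutative
\item the second allows any $G$, but requires a smooth stabilizer
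\end{itemize}
We show that the two restrictions cannot be dropped together. The construction uses pairings between wound groups, in the spirit of Gabber's example (\cite{CGP15}, Appendix B).

For a power $q$ of $p$, an element $\lambda\in k^\times$ and $d\geq1$, consider the additive group of polynomials
$$Z_d^\lambda=\Big\{\sum\nolimits_{i=0}^dz_i\tau^i \;:\; \lambda z_0=\sum\nolimits_{i=0}^dt^iz_i^q\Big\}.$$
Over $\overline k$ it is $\Ga^d$, with coordinates $\sum t^{i/q}z_i$ and $z_2,\dots,z_d$. So for $d\geq2$ the top coefficient $\varepsilon:Z_d^\lambda\to\Ga$ is a surjection with smooth connected kernel. Both $z\mapsto z_0$ and $z\mapsto\sum t^iz_i^q$ are ring homomorphisms. Hence multiplication maps $Z_d^\lambda\times Z_e^\mu$ to $Z_{d+e}^{\lambda\mu}$, compatibly with $\varepsilon$.

\begin{lem}\label{lemnopts}
Fix $d$ and let $\lambda=t^{d+1}$. Then $Z_d^\lambda(k)=0$ for all large $q$.
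\end{lem}
\begin{proof}
Fix a power $q_0>d$ of $p$. The $t^i$ with $i<q_0$ form a basis of $k_v$ over $k_v^{q_0}$ for all $v$, and of $\cO_v$ over $\cO_v^{q_0}$ for almost all $v$. So there is a constant $c$, independent of $v$, such that $v(\sum t^iy_i^{q_0})\leq q_0\min v(y_i)+c$. Let $q\geq q_0$, let $z\neq0$ be a rational point, and put $m_v=\min v(z_i)$. Then $v(\lambda)+m_v\leq qm_v+c$. For large $q$ this forces $m_v\geq0$ for all $v$, so the $z_i$ are constants. The equation then contradicts the transcendence of $t$.
\end{proof}

Take $d=2p+2$, with $\lambda$ and $q$ as in the lemma, and set $V=Z_2^1$, $U=Z_2^\lambda$ and $E=Z_d^\lambda$. Then $U(k)=E(k)=0$, and $(\nu,u)\mapsto\nu^pu$ is a biadditive map $V\times U\to E$.

\begin{prop}\label{propemb}
Let $W\subseteq\Ga^n$ be cut out by polynomials $F_1,\dots,F_r$ of degree at most $2$. Then $W$ is a closed subscheme of a homogeneous space $X$ with $X(k)=W(k)$. The group is smooth, connected and unipotent of class at most $2$, and the stabilizer is $\Ga^n\times\alpha_p^{nr}$.
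\end{prop}
\begin{proof}
We write out the case of one polynomial $F$. In general one takes a separate copy, for each $F_j$, of every variable below except $s$ and $\nu$. Powers and $\varepsilon$ act on vectors coordinatewise. Let $X\subseteq\Ga^n\times\Ga\times U^n\times E$ be the zero locus of
$$\Psi(s,y,u,e)=F(s)^p-ty^p+\varepsilon(u)\cdot s^p+\varepsilon(e).$$
Forgetting $e$ shows that $X$ is smooth. A rational point has $u=e=0$, and then $y=F(s)=0$ because $t\notin k^p$. So $s\mapsto(s,0,0,0)$ embeds $W$ into $X$, bijectively on $k$-points.

Consider tuples $g=(\nu,\delta,\delta_0,\beta,\beta_0)\in V^n\times\Ga^n\times\Ga\times U^n\times E$, and put $a=\varepsilon(\nu)$. They act by
$$g(s,y,u,e)=(s+a,\;\;y+\delta\cdot s+\delta_0,\;\;u+\beta,\;\;e-\nu^p\cdot u+\beta_0).$$
The product $g'g$ is the sum of the tuples, corrected by $\delta'\cdot a$ in the entry $\delta_0$ and by $-\nu'^p\cdot\beta$ in the entry $\beta_0$. This defines a unipotent group of class at most $2$. Write $F(s+a)=F(s)+L(a)\cdot s+F(a)-F(0)$ with $L$ linear. Expanding $\Psi\circ g-\Psi$ shows that the subgroup $G$ preserving $\Psi$ is given by
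$$\varepsilon(\beta)=t\delta^p-L(a)^p,\qquad\varepsilon(\beta_0)=t\delta_0^p-(F(a)-F(0))^p-\varepsilon(\beta)\cdot a^p.$$
Thus $G$ is smooth and connected, being a tower of torsors under kernels of $\varepsilon$ over the space of $(\nu,\delta,\delta_0)$.

Given two points of $X(\overline k)$, choose $\nu$ and $\beta$ to match their coordinates $s$ and $u$. Solve the first equation for $\delta$, and choose $\delta_0$ and $\beta_0$ to match $y$ and $e$. Then $\Psi\circ g-\Psi$ is constant and vanishes at a point, so $g\in G(\overline k)$. Hence $X$ is homogeneous. Finally, $g$ fixes $(s,y,u,e)$ exactly when $a=0$, $\beta=0$, $\delta_0=-\delta\cdot s$ and $\beta_0=\nu^p\cdot u$. The equations of $G$ then reduce to $\delta^p=0$. So $(\nu,\delta)$ identifies the stabilizer with $\Ga^n\times\alpha_p^n$.
\end{proof}

Every affine scheme of finite type can be defined by equations of degree at most $2$. We apply the proposition to unions of lines, using one observation. If a Brauer class on the affine line over a global function field has constant evaluation at one place, then it has constant evaluation at every place. This follows from reciprocity and strong approximation away from that place.

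\begin{exmp}
Let $W=\{s_1s_2=0\}$, and let $S\neq\Omega$ contain two places $v_1,v_2$. Let $x$ be the adelic point equal to $(1,0)$ at $v_1$, to $(0,1)$ at $v_2$, and to the origin elsewhere. By the observation, each class in $\Br_S(X)$ takes the same local values at $x$ as at the origin. So $x$ is orthogonal to $\Br_S(X)$. However, $x_S$ is not a limit of points of $X(k)=W(k)$. Thus weak and strong approximation fail with no obstruction from $\Br_S(X)$.
\end{exmp}

\begin{exmp}
Choose a Galois extension $L/k$ with group $S_5$. Let $I$ be the disjoint union of the schemes $\Spec L^\Delta$, over all solvable subgroups $\Delta\subset S_5$. Decomposition groups are solvable, so $I$ has an adelic point $x$. The Sylow subgroups show that $I$ carries a zero-cycle $\mathfrak z$ of degree $1$. Embed $I$ into $\Res_{I/k}(\Ga)$ as the set of basis vectors, and let $W$ be the union of the lines joining any two of them. The support of a $k$-point of $W$ would be a Galois-stable subset of $I(k^s)$ with one or two elements. All orbits have at least five, so $X(k)=W(k)=\varnothing$.

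Let $S$ be finite and $\alpha\in\Br_S(X)$. For $P,Q\in I(k^s)$, the field $k(P,Q)$ has a place of local degree one lying outside $S$. The observation, applied to the line $PQ$, gives $\alpha(P)=\alpha(Q)$ in $\Br(k(P,Q))$. So the restriction of $\alpha$ to $I_{k_v}$ is the constant class $\alpha(x_v)$. Therefore $\alpha(x_v)$ is the localization of the global class $\alpha(\mathfrak z)\in\Br(k)$, and $x$ is orthogonal to $\alpha$. Thus $X$ violates the Hasse principle, although one adelic point is orthogonal to $\Br_S(X)$ for all finite $S$ at once.
\end{exmp}

\begin{thebibliography}{CGP15}
\bibitem[BD13]{BD13} M. Borovoi, C. Demarche, \textit{Manin obstruction to strong approximation for homogeneous spaces}, Comment. Math. Helv. 88 (2013).
\bibitem[Bri21]{Bri21} M. Brion, \textit{Homogeneous varieties under split solvable algebraic groups}, Indag. Math. 32 (2021).
\bibitem[Brv96]{Brv96} M. Borovoi, \textit{The Brauer-Manin obstructions for homogeneous spaces with connected or abelian stabilizer}, J. reine angew. Math. 473 (1996).
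\bibitem[BT87]{BT87} F. Bruhat, J. Tits, \textit{Groupes alg\'ebriques sur un corps local III}, J. Fac. Sci. Univ. Tokyo 34 (1987).
\bibitem[CGP15]{CGP15} B. Conrad, O. Gabber, G. Prasad, \textit{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.
\bibitem[Con12]{Con12} B. Conrad, \textit{Finiteness theorems for algebraic groups over function fields}, Compos. Math. 148 (2012).
\bibitem[ConAd]{ConAd} B. Conrad, \textit{Weil and Grothendieck approaches to adelic points}, Enseign. Math. 58 (2012).
\bibitem[DH22]{DH22} C. Demarche, D. Harari, \textit{Local-global principles for homogeneous spaces of reductive groups over global function fields}, Ann. H. Lebesgue 5 (2022).
\bibitem[Don24]{Don24} A. \DJ onlagi\'c, \textit{Brauer-Manin obstructions for homogeneous spaces of commutative affine algebraic groups over global fields}, arXiv:2410.12127.
\bibitem[Don25]{Don25} A. \DJ onlagi\'c, \textit{Separable pseudo-reductive bands with applications to rational points}, arXiv:2510.12973.
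\bibitem[Har75]{Har75} G. Harder, \textit{\"Uber die Galoiskohomologie halbeinfacher algebraischer Gruppen III}, J. reine angew. Math. 274/275 (1975).
\bibitem[HV13]{HV13} D. Harari, J. F. Voloch, \textit{Descent obstructions and Brauer-Manin obstruction in positive characteristic}, J. Inst. Math. Jussieu 12 (2013).
\bibitem[Kap50]{Kap50} I. Kaplansky, \textit{The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. 1 (1950).
\bibitem[Mat69]{Mat69} H. Matsumoto, \textit{Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'Ec. Norm. Sup. 2 (1969).
\bibitem[Oes84]{Oes84} J. Oesterl\'e, \textit{Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}, Invent. Math. 78 (1984).
\bibitem[Pra77]{Pra77} G. Prasad, \textit{Strong approximation for semi-simple groups over function fields}, Ann. of Math. 105 (1977).
\bibitem[PR06]{PR06} G. Prasad, A. Rapinchuk, \textit{On the existence of isotropic forms of semi-simple algebraic groups over number fields with prescribed local behavior}, Adv. Math. 207 (2006).
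\bibitem[RosRU]{RosRU} Z. Rosengarten, \textit{Rigidity and unirational groups}, preprint, 2023.
\bibitem[RosTD]{RosTD} Z. Rosengarten, \textit{Tate duality in positive dimension over function fields}, arXiv:1805.00522.
\bibitem[RosTN]{RosTN} Z. Rosengarten, \textit{Tamagawa numbers and other invariants of pseudo-reductive groups over global function fields}, Algebra Number Theory 15 (2021); arXiv:1806.10723.
\bibitem[San81]{San81} J.-J. Sansuc, \textit{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. reine angew. Math. 327 (1981).
\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck, \textit{Sch\'emas en groupes II}, Lecture Notes in Math. 152, Springer, 1970.
\end{thebibliography}

\end{document}
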